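# A short proof of Hanen's theorem on spin covariances in the Sherrington–Kirkpatrick model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanen proved that, at high temperature, all moments of the rescaled covariance of two spins in the Sherrington–Kirkpatrick model converge to those of an explicit, generally non-Gaussian, random variable. We give a short proof. Its only inputs are two classical Poincaré inequalities and the tail bound for the norm of a Gaussian matrix. We remove the two spins, approximate the free energy of the others by a quadratic function, and solve two scalar equations. This also constructs the limit variable from the disorder, with error $O(N^{-1/2})$ in every $L^p$.

## 1. The result

Let $\beta>0$ and $h\in\mathbb R$. Let $G$ be an $N\times N$ matrix of independent standard Gaussians, and put
$$J=\frac{\beta}{\sqrt{2N}}\,(G+G^{T}).$$
The Gibbs measure $\langle\cdot\rangle$ on $\{-1,1\}^N$ has weights proportional to
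$$\exp\Big(\tfrac12\,\sigma\cdot J\sigma+h\sum_i\sigma_i\Big).$$
This is the Sherrington–Kirkpatrick (SK) model: the $J_{ij}$, $i<j$, are independent $\mathcal N(0,\beta^2/N)$ variables, and the diagonal of $J$ does not affect the measure. Write
$$m=\langle\sigma\rangle,\qquad \bar\sigma=\sigma-m,\qquad M=\langle\bar\sigma\bar\sigma^T\rangle .$$
Thus $M_{ij}$ is the covariance called $\gamma_{i,j}$ in [1]. By symmetry it suffices to study $M_{12}$.

Let $z$ be a standard Gaussian. By the triangle inequality, the map
$$\Phi(r)=\|\tanh(h+\beta rz)\|_2,\qquad r\ge 0,$$
is $\beta$-Lipschitz. For $\beta<1$ it therefore has a unique fixed point $\sqrt q$. Put
$$U(x)=1-\tanh^2(h+\beta\sqrt q\,x),\qquad A=\mathbb E\,U(z)^2 .$$

**Theorem.** *Fix $\beta_0<1/4$. Let $0<\beta\le\beta_0$, $h\in\mathbb R$ and $N\ge3$. There are independent standard Gaussians $z,z_1,z_2$, which are functions of $J$, such that*
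$$X=\frac{\beta}{\sqrt{1-\beta^2A}}\;z\,U(z_1)\,U(z_2)$$
*satisfies, for every integer $p\ge1$,*
$$\big\|\sqrt N\,M_{12}-X\big\|_p\le \frac{C}{\sqrt N},\qquad 
\big|\,\mathbb E(\sqrt N\,M_{12})^p-\mathbb E X^p\,\big|\le \frac{C}{\sqrt N}.$$
*The constant $C$ depends only on $p$ and $\beta_0$.*

The second estimate contains Hanen's Theorem 1.1, which asserts convergence of all moments for sufficiently small $\beta$. It also gives his error terms [1, Corollaries 4.5 and 5.2]. The range of $\beta$ does not depend on $p$ or $h$.

### Previous proofs

Hanen [1] writes the $p$-th moment with $2p$ replicas. He expands Talagrand's cavity interpolation to order $p$ and finds the surviving terms by a combinatorial analysis. He relies on the exponential inequalities and the central limit theorem for overlaps from [2].

Talagrand presents the theorem in [3, §1.11], after developing that theory of overlaps for $\beta<1/2$. He asks what structure underlies the form of the limit [3, Research Problem 1.11.2].

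Adhikari, Brennecke, von Soosten and Yau [4] recover the second moment by stochastic calculus, for $\beta^2<\log 2$.

Brennecke, Schertzer and Van Dam [5] give the most recent proof I know of. For small $\beta$ they prove convergence in distribution, but not convergence of all moments. They start from correlation bounds of the kind proved in [4], expand $M_{12}$ over self-avoiding paths, and apply a multivariate Stein method to the path sums.

### What is new

The proof below uses no replicas, overlap estimates, stochastic calculus, path expansion or central limit theorem, and it quotes no result about spin glasses. It treats all moments at once, because $z,z_1,z_2$ are exactly Gaussian and exactly independent for each $N$. To my knowledge, the $L^p$ approximation by $X$ is also new.

Several ideas come from earlier work.

- The Gaussian smoothing in the Lemma is the Hubbard–Stratonovich transform. Bauerschmidt and Bodineau [6] used a variant of it to obtain log-concavity for the SK model with $\beta<1/4$.
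- The plan of obtaining concentration from convexity, and then equations from the cavity method, follows the treatment of the Shcherbina–Tirozzi model in [3, Chapter 3].
- A version of formula (8) appears in the heuristic discussion of [5], where it is iterated to produce the path expansion. Here it is used once.
- Expansions in the cavity field, controlled by Gaussian concentration, also appear in [7].

## 2. Notation and three standard facts

For a vector, matrix or tensor, $|\cdot|$ is the square root of the sum of the squared entries. The operator norm is $\|\cdot\|_{\rm op}$. We write $\|Z\|_p=(\mathbb E|Z|^p)^{1/p}$, and
$$Z=O(\delta)\quad\text{means}\quad \|Z\|_p\le C(p,\beta_0)\,\delta\ \text{ for every }1\le p<\infty .$$
By Hölder's inequality, $O(\delta)\,O(\delta')=O(\delta\delta')$. The symbols $\operatorname{sd}$ and $\operatorname{Cov}$ denote standard deviation and covariance at fixed disorder.

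**(F1) Gaussian Poincaré inequality** (Maurey–Pisier [8, Theorem 2.2]). If $u\sim\mathcal N(0,t^2I_d)$ and $f:\mathbb R^d\to\mathbb R^k$ is locally Lipschitz with $f(u)$ integrable, then
$$\|f(u)-\mathbb Ef(u)\|_p\le C_p\,t\,\|\nabla f(u)\|_p ,$$
where $C_p$ depends only on $p$.

To see this, take an independent copy $u'$ and integrate the derivative of $f$ along $u\sin\alpha+u'\cos\alpha$, $0\le\alpha\le\pi/2$. At each $\alpha$, position and velocity are independent copies of $u$. It remains to use $\|Du\|_p\le C_pt|D|$ for a fixed matrix $D$.

**(F2) Poincaré inequality for log-concave laws** (Brascamp–Lieb [9, Theorem 4.1]). If $y$ has density $e^{-V}$ with $\nabla^2V\succeq\lambda I$, $\lambda>0$, then
$$\operatorname{Var}f(y)\le\lambda^{-1}\,\mathbb E|\nabla f(y)|^2$$
for every smooth, square-integrable $f$.

**(F3) Norm of a Gaussian matrix** [10, Theorem II.11]. For $t>0$,
$$\mathbb P\big(\|J\|_{\rm op}>\beta(2+t)\big)\le2e^{-Nt^2/4}.$$

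## 3. Linear and quadratic forms have bounded variance

**Lemma.** *There is a random variable $\kappa=O(1)$ with the following property. For every principal submatrix $J'$ of $J$ and every field vector $x$, the Gibbs measure with weights $\exp(\frac12\sigma\cdot J'\sigma+x\cdot\sigma)$ satisfies*
$$\operatorname{sd}(v\cdot\sigma)\le\kappa|v|,\qquad \operatorname{sd}(\bar\sigma\cdot D\bar\sigma)\le\kappa|D| \tag{1}$$
*for all vectors $v$ and matrices $D$.*

In this section $m$, $\bar\sigma$ and $M$ refer to the measure in the Lemma.

*Proof.* Fix $\theta\in(2\beta_0,\frac12)$. On the event $\|J\|_{\rm op}>\theta$ take $\kappa=4N$, which works because $|\bar\sigma|^2\le4N$. By (F3) this event has exponentially small probability. So it suffices to find a constant $\kappa$ when $\|J\|_{\rm op}\le\theta$.

In that case $S=J'+\frac12I$ is positive definite, and replacing $J'$ by $S$ does not change the measure. Let $y=\sigma+S^{-1/2}\xi$, where $\xi$ is an independent standard Gaussian vector. The density of $y$ is proportional to
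$$\sum_\sigma e^{\frac12\sigma\cdot S\sigma+x\cdot\sigma-\frac12(y-\sigma)\cdot S(y-\sigma)}
=e^{-\frac12y\cdot Sy}\prod_i2\cosh\big(x_i+(Sy)_i\big).$$
Since $(\log\cosh)''\le1$, the Hessian of minus its logarithm is at least
$$S-S^2=\tfrac14I-J'^2\succeq\lambda I,\qquad\lambda=\tfrac14-\theta^2 .$$

If $f$ is a polynomial of degree at most two, the average of $f(y)$ over $\xi$ is $f(\sigma)$ plus a constant. Hence, by (F2),
$$\operatorname{Var}f(\sigma)\le\operatorname{Var}f(y)\le\lambda^{-1}\,\mathbb E_y|\nabla f(y)|^2 .$$
For $f(y)=v\cdot y$ the right side is $|v|^2/\lambda$. In particular $\operatorname{Cov}(y)\preceq I/\lambda$. For $f(y)=(y-m)\cdot D(y-m)$ the gradient is $(D+D^T)(y-m)$, so the right side is at most $4|D|^2/\lambda^2$. Thus $\kappa=2/\lambda$ works. ∎

The Lemma controls the response to any perturbation. Multiply the weights by $e^{tW(\sigma)}$. The derivatives of $m$ and $M$ at $t=0$ are $\dot m=\operatorname{Cov}(\sigma,W)$ and $\dot M=\operatorname{Cov}(\bar\sigma\bar\sigma^T,W)$. Pairing them with $v$ and $D$ of norm one, and using Cauchy–Schwarz and (1), gives
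$$|\dot m|\le\kappa\operatorname{sd}(W),\qquad|\dot M|\le\kappa\operatorname{sd}(W). \tag{2}$$

## 4. Proof of the Theorem

### Step 1. The norms of $m$ and $M$ concentrate

Define deterministic numbers $r,s\ge0$ by
$$r^2=\frac{\mathbb E|m|^2}{N}=\mathbb E\,m_1^2,\qquad 
s^2=\frac{\mathbb E|M|^2}{N}=\mathbb E M_{11}^2+(N-1)\,\mathbb EM_{12}^2 . \tag{3}$$
Both are bounded, since $|m_1|\le1$ and $\|M\|_{\rm op}\le\kappa^2$.

Moving $G$ in a direction $D$ with $|D|=1$ is the perturbation $W=\beta\,\sigma\cdot D\sigma/\sqrt{2N}$. We have
$$\sigma\cdot D\sigma=\bar\sigma\cdot D\bar\sigma+\big((D+D^T)m\big)\cdot\sigma+\text{const},\qquad |m|\le\sqrt N .$$
So (1) gives $\operatorname{sd}(W)\le\beta\kappa(1+2\sqrt N)/\sqrt{2N}\le3\kappa$. By (2), the functions $|m|$ and $|M|$ of $G$ have gradients of norm at most $3\kappa^2$. By (F1), each is within $O(1)$ of its mean, and hence of its $L^2$ norm:
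$$|m|=r\sqrt N+O(1),\qquad|M|=s\sqrt N+O(1). \tag{4}$$

### Step 2. Remove two spins

Let $J'$ be the restriction of $J$ to the sites $3,\dots,N$, and let $g_i=(J_{ik})_{k\ge3}$ for $i=1,2$. Then $J',J_{12},g_1,g_2$ are independent. For $u\in\mathbb R^{N-2}$ put
$$L(u)=\log\sum_{\tau\in\{-1,1\}^{N-2}}\exp\Big(\tfrac12\tau\cdot J'\tau+\sum_k(h+u_k)\tau_k\Big).$$
The Gibbs probability that $(\sigma_1,\sigma_2)$ equals $\varepsilon=(\varepsilon_1,\varepsilon_2)$ is
$$\pi_\varepsilon\propto\exp\big(h\varepsilon_1+h\varepsilon_2+J_{12}\varepsilon_1\varepsilon_2+L(u_\varepsilon)\big),\qquad u_\varepsilon=\varepsilon_1g_1+\varepsilon_2g_2 . \tag{5}$$

The derivatives $\nabla L$ and $\nabla^2L$ are the mean and covariance of $\tau$. So (1), and (2) with $W=\tau_k$ for each $k$, give at every point
$$\|\nabla^2L\|_{\rm op}\le\kappa^2,\qquad|\nabla^3L|\le\kappa\sqrt N .$$

Given $J'$, each of the four vectors $u_\varepsilon$ has law $\mathcal N(0,2\beta^2I/N)$. Let $u$ be any one of them, and let $\mathbb E'$ denote expectation given $J'$. The quantities
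$$a=\mathbb E'\,\nabla L(u),\qquad B=\mathbb E'\,\nabla^2L(u),\qquad c=\mathbb E'\big[L(u)-\tfrac12u\cdot Bu\big]$$
are functions of $J'$ and do not depend on $\varepsilon$. Also $\|B\|_{\rm op}=O(1)$, so $Bu=O(1)$.

Now apply (F1) three times, conditionally on $J'$:
$$\begin{aligned}
\nabla^2L(u)-B&=O(1),\\
\nabla L(u)-a-Bu&=O(N^{-1/2}),\\
L(u)-c-a\cdot u-\tfrac12u\cdot Bu&=O(N^{-1}).
\end{aligned} \tag{6}$$
Indeed, each left side has conditional mean zero. The gradient of the first is $\nabla^3L=O(\sqrt N)$, and the gradient of each later one is the line above it. Each application of (F1) gains a factor $N^{-1/2}$.

Insert the last line of (6) into (5), and discard the terms that do not depend on $\varepsilon$. We obtain
$$\pi_\varepsilon\propto\exp\big(Y_1\varepsilon_1+Y_2\varepsilon_2+K\varepsilon_1\varepsilon_2+O(N^{-1})\big), \tag{7}$$
where
$$Y_i=h+a\cdot g_i,\qquad K=J_{12}+g_1\cdot Bg_2 .$$
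Here $K=O(N^{-1/2})$, because $Bg_2=O(1)$ is independent of $g_1$.

The means and the covariance of two spins are functions of the four log-weights, with first and second derivatives bounded by absolute constants. So dropping the error in (7) changes them by $O(N^{-1})$, and we may then expand in $K$. At $K=0$ the spins are independent with means $\tanh Y_i$. The derivative of their covariance in $K$ at that point is the product of their variances. Therefore
$$\begin{aligned}
m_1&=\tanh Y_1+O(N^{-1/2}),\\
M_{12}&=K\,(1-\tanh^2Y_1)(1-\tanh^2Y_2)+O(N^{-1}).
\end{aligned} \tag{8}$$

We also need the norms of $a$ and $B$. Let $m^\varepsilon$ and $M^\varepsilon$ be the mean and covariance of $\sigma$ given $(\sigma_1,\sigma_2)=\varepsilon$. If we pad $a$ and $B$ with zeros, the first two lines of (6) give $m^\varepsilon=a+O(1)$ and $M^\varepsilon=B+O(1)$. Since
$$m=\sum_\varepsilon\pi_\varepsilon m^\varepsilon,\qquad 
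M=\sum_\varepsilon\pi_\varepsilon\big(M^\varepsilon+(m^\varepsilon-m)(m^\varepsilon-m)^T\big),$$
we get $m=a+O(1)$ and then $M=B+O(1)$. By (4),
$$|a|=r\sqrt N+O(1),\qquad|B|=s\sqrt N+O(1). \tag{9}$$

### Step 3. The three Gaussians

Let $e=a/|a|$, or any fixed unit vector if $a=0$. Put $P=I-ee^T$ and $w=PBg_2$, and define
$$z_i=\frac{\sqrt N}{\beta}\,e\cdot g_i\quad(i=1,2),\qquad 
z=\frac{\sqrt N}{\beta}\,\frac{J_{12}+w\cdot g_1}{\sqrt{1+|w|^2}} .$$
The variable $z_2$ is a standard Gaussian and a function of $(J',g_2)$. Given $(J',g_2)$, the variables $z$ and $z_1$ are the components of the standard Gaussian vector $\frac{\sqrt N}{\beta}(J_{12},g_1)$ along two unit vectors. These vectors are orthogonal because $w\perp e$. So $z,z_1,z_2$ are independent standard Gaussians.

Since $Y_i=h+\beta|a|z_i/\sqrt N$, (9) gives
$$Y_i=h+\beta rz_i+O(N^{-1/2}). \tag{10}$$

Next,
$$K=J_{12}+w\cdot g_1+(e\cdot g_1)(Be\cdot g_2),$$
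and each factor of the last term is $O(N^{-1/2})$. As a function of $g_2$, the quantity $|w|^2$ has gradient $2BPBg_2=O(1)$. By (9), its conditional mean is
$$\mathbb E'|w|^2=\frac{\beta^2}{N}|PB|^2=\frac{\beta^2}{N}\big(|B|^2-|Be|^2\big)=\beta^2s^2+O(N^{-1/2}).$$
So (F1) gives $|w|^2=\beta^2s^2+O(N^{-1/2})$. With $\rho=1+\beta^2s^2$, we conclude that
$$\sqrt N\,K=\beta\sqrt\rho\;z+O(N^{-1/2}). \tag{11}$$

### Step 4. Two scalar equations

By (8) and (10), $m_1=\tanh(h+\beta rz_1)+O(N^{-1/2})$. Taking $L^2$ norms gives $r=\Phi(r)+O(N^{-1/2})$. Since $\Phi$ is $\beta$-Lipschitz with fixed point $\sqrt q$,
$$r=\sqrt q+O(N^{-1/2}).$$
Using $M_{11}=1-m_1^2$, we can now rewrite (8), (10) and (11) as
$$\begin{aligned}
M_{11}&=U(z_1)+O(N^{-1/2}),\\
\sqrt N\,M_{12}&=\beta\sqrt\rho\;z\,U(z_1)U(z_2)+O(N^{-1/2}).
\end{aligned} \tag{12}$$

Substituting (12) into (3) gives $s^2=A+\beta^2A^2\rho+O(N^{-1/2})$. Hence
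$$\rho=1+\beta^2A+\beta^4A^2\rho+O(N^{-1/2}).$$
Since $\beta^2A\le\beta_0^2<1$,
$$\rho=\frac{1+\beta^2A}{1-\beta^4A^2}+O(N^{-1/2})=\frac1{1-\beta^2A}+O(N^{-1/2}).$$

The second line of (12) now reads $\sqrt N\,M_{12}=X+O(N^{-1/2})$, which is the first estimate of the Theorem. Since $X=O(1)$, raising this to the power $p$ gives $(\sqrt NM_{12})^p=X^p+O(N^{-1/2})$. Taking expectations gives the second estimate. ∎

## 5. A remark on the temperature range

This section is not needed for the Theorem. Section 4 uses only the conclusion of the Lemma and $\beta_0<1$. So any other proof of the Lemma extends the result. For example, a criterion from a recent preprint of Wang gives every $\beta_0<1/2$, the range of [3].

Wang's result [11, Theorem 1.2] provides universal constants $\delta,C>0$ with the following property. Put $T_{ij}=\tanh J'_{ij}$ for $i\ne j$ and $T_{ii}=0$. Suppose that $\max|T_{ij}|\le\delta$ and
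$$\lambda:=1-\max\big\{\|T\|_{\rm op},\,2\|(T_{ij}^2)\|_{\rm op}\big\}-C\max_i\sum_j|T_{ij}|^3>0 .$$
Then, for every field and every $f$,
$$\lambda\operatorname{Var}f\le\sum_i\langle(d_if)^2\rangle,\qquad d_if=\tfrac12\big(f|_{\sigma_i=1}-f|_{\sigma_i=-1}\big).$$

Let $\beta_0<1/2$ and fix $\theta$ with $\max(2\beta_0,\frac23)<\theta<1$. By (F3) and Gaussian tail bounds, outside an event of probability smaller than every power of $1/N$,
$$\|J\|_{\rm op}\le\theta,\qquad\max_{i,j}|J_{ij}|\le N^{-1/3},\qquad\max_i\sum_jJ_{ij}^2\le\tfrac13 .$$
Bound the operator norms of $T-J'$ and $(T_{ij}^2)$ by their largest absolute row sums. For large $N$ this gives $\lambda\ge(1-\theta)/2$ for all principal submatrices $J'$.

Linear $f$ then give $M\preceq I/\lambda$. For $f=\bar\sigma\cdot D\bar\sigma$, where we may take $D$ symmetric, we have $d_if=2(D\bar\sigma)_i-2D_{ii}\sigma_i$. Hence $\operatorname{Var}f\le8\lambda^{-1}(\lambda^{-1}+1)|D|^2$. On the exceptional event, and for bounded $N$, take $\kappa=4N$ as before. So the Lemma, and with it the Theorem, holds for all $\beta_0<1/2$.
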